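\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\Large\bf Devroye Inequality Implies the Kolmogorov Property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every dynamical system satisfying Devroye inequality for the variance has completely positive entropy. No assumption is made on the map or on the invariant measure. An invertible such system is therefore a K-automorphism, hence mixing of all orders, and a non-trivial smooth one has non-zero Lyapunov exponents. The proof rests on a general lower bound, of order $n^2$, for the product of the entropy of names of length $n$ and the largest variance of a Lipschitz function of $n$ iterates. The hypothesis is sharp: if the constant in Devroye inequality may grow with $n$, however slowly, the system can have zero entropy and fail to be mixing. The theorem holds for all countable amenable groups, and in that generality we show that its conclusion cannot be improved to the Bernoulli property. For a single map, we obtain the Bernoulli property for all partitions with block entropies $nh+o(\sqrt n)$.
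\end{abstract}

\section{Introduction}

The subject of this paper is what a variance estimate reveals about the ergodic properties of a dynamical system $(M,f,\mu)$. The estimate in question is Devroye inequality. It bounds the variance of any observable $K(x,f(x),\ldots,f^{n-1}(x))$ by a constant times the sum of the squares of the Lipschitz (or H\"older) constants of $K$ in its $n$ variables.

It was established for independent variables in \cite{Dev}, and by Chazottes, Collet and Schmitt \cite{CCS} for the non-uniformly hyperbolic systems of Young \cite{You} with exponential tails. Its statistical applications are developed in \cite{CCS2}. The two problems left open in \cite{CCS} were settled by Chazottes and Gou\"ezel \cite{CG}: exponential tails give the stronger, Gaussian, concentration inequality, and polynomial tails give moment inequalities, later completed in \cite{GM}. Devroye inequality also holds in situations where Gaussian concentration fails, such as certain intermittent maps and the low temperature Ising model \cite{CG,CCKR}.

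The proofs for these dynamical systems start from a strongly chaotic structure, and one may ask whether chaos is really needed. For Gaussian concentration this is known: a finite-valued process which satisfies it is Bernoulli, as Chazottes, Gallo and Takahashi \cite{CGT} observed using work of Marton and Shields \cite{MS}. That argument needs exponentially small probabilities, because entropy counts exponentially many orbit segments. A variance bound only gives probabilities of order $1/n$. Applied to linear observables, Devroye inequality gives bounded spectral densities, hence mixing. As far as we know, it was not known to imply anything about entropy.

Other statistical properties offer little guidance. The central limit theorem is compatible with zero entropy \cite{DDKN}. Exponential mixing implies the Bernoulli property when $\mu$ is smooth, by a theorem of Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKR}. Their proof relies on Pesin theory, and they ask whether positive entropy and the K-property follow for general measures.

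We prove that Devroye inequality alone implies the K-property, for every measure-preserving system. For surface diffeomorphisms this is a converse to \cite{CCS}: a measure satisfying the inequality is either a point mass or hyperbolic. We also show that no slack is possible in the hypothesis, and we determine in part when the stronger Bernoulli property follows.

The idea is as follows. Suppose that a factor of zero entropy is correlated with a Lipschitz function $\phi$. Then the vector $(\phi(f^jx))_{j<n}$ is correlated with one of $e^{o(n)}$ fixed vectors, and this vector can be guessed even after very strong Gaussian noise has been added. We write the guess as the gradient of a free energy, which is a Lipschitz observable for each value of the noise. The guess varies with $x$, and projecting on the first Wiener chaos turns this into a large variance of the free energy.

Bounding the fluctuations of a free energy from below by its linear part in the disorder is a device of Aizenman and Wehr \cite{AW}. The exponents we obtain are those of the structure theorem of Arora, Rao and Vazirani \cite{ARV}; see \cite{NRS} for its formulation in terms of concentration. That theorem concerns measures carried by few points. Here the orbits may have large entropy and are merely correlated with a vector of small entropy, and our proof is different.

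One issue remains open. We do not know whether Devroye inequality implies the Bernoulli property for every single map. Our counterexample is an action of an infinite torsion group, and Theorem \ref{thm:B} shows that a counterexample for a single map would need a long memory.

\bigskip

{\em Outline of the paper}. The setting is described in Sect.~\ref{sec:setup} and the results are stated in Sect.~\ref{sec:main}. Sect.~\ref{sec:prep} contains two inequalities which replace the union bound. The Kolmogorov and Bernoulli properties are proved in Sect.~\ref{sec:proof}, and the two examples are constructed in Sect.~\ref{sec:ex}.

\section{The class of systems considered}\label{sec:setup}

Let $(M,d)$ be a bounded, complete, separable metric space and $\mu$ a Borel probability measure on $M$. We are given either a measurable map $f$ preserving $\mu$, in which case we set $G=\N=\{0,1,\ldots\}$, or a measure-preserving action $(f^g)_{g\in G}$ of a countably infinite amenable group $G$. Continuity is not required. Logarithms are natural unless a base is indicated.

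\bigskip

{\bf Devroye inequality}. Let $F\subset G$ be finite. A function $K:M^F\to\R$ is separately Lipschitz if, for each $g\in F$, it is $L_g$-Lipschitz in the variable $x_g$, uniformly in the other variables. We write $\E(K)$ and $\var(K)$ for the mean and the variance of $x\mapsto K((f^gx)_{g\in F})$ under $\mu$. The system satisfies Devroye inequality if there is a constant $D$ such that, for all $F$ and $K$,
\begin{equation}\label{dev}
\var(K)\le D\sum_{g\in F}L_g^2\,.
\end{equation}
The $\eta$-H\"older version of \cite{CCS} is \eqref{dev} for the distance $d^\eta$, so it is covered by what follows. We will only use the case of equal constants. Set
\[
\sigma_F^2=\sup\{\var(K):\ L_g\le1\text{ for all }g\in F\},
\]
and write $\sigma_n$ when $F=\{0,\ldots,n-1\}$. Inequality \eqref{dev} gives $\sigma_F^2\le D|F|$.

\bigskip

{\bf Entropy}. A finite partition is identified with a measurable function $\xi$ taking finitely many values. Let $H_F(\xi)$ be the Shannon entropy of the name $(\xi\circ f^g)_{g\in F}$, and write $H_n(\xi)$ when $F=\{0,\ldots,n-1\}$. The entropy $h(\xi)$ is the limit of $H_F(\xi)/|F|$ along a F\o lner sequence.

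The system has {\em completely positive entropy} if $h(\xi)>0$ for every $\xi$ which is not almost surely constant. For an invertible map this is equivalent to being a K-automorphism \cite{RS}, and it implies mixing of all orders.

\bigskip

{\bf Memory and the Bernoulli property}. Consider a single map, and extend $Y_j=\xi\circ f^j$ to a stationary process indexed by $\Z$. We call
\[
I_n(\xi)=H_n(\xi)-nh(\xi)
\]
the {\em memory} of $\xi$. It is the mutual information between $(Y_j)_{j<0}$ and $Y=(Y_0,\ldots,Y_{n-1})$.

Let $\bar d_n$ be the Kantorovich distance associated with the normalized Hamming distance on words of length $n$, and put
\[
\Delta_{n,k}=\E\,\bar d_n\big(\operatorname{law}(Y\mid Y_{-k},\ldots,Y_{-1}),\,\operatorname{law}(Y)\big).
\]
If $\inf_n\sup_k\Delta_{n,k}=0$, the process is very weak Bernoulli, hence isomorphic to a Bernoulli shift \cite{Orn}. We then say that $\xi$ is Bernoulli.

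\section{Main results}\label{sec:main}

\begin{theorem}[Devroye inequality implies the K-property]\label{thm:K}
Every system satisfying \eqref{dev} has completely positive entropy. For a single map it is enough that $\liminf_n\sigma_n^2/n<\infty$.
\end{theorem}

This is a consequence of the following inequality, which is valid for all systems.

\begin{theorem}[Entropy--variance inequality]\label{thm:EV}
Let $\phi:M\to\R$ be $1$-Lipschitz with $\int\phi\,d\mu=0$ and $\|\phi\|_2>0$. Let $\psi:M\to[-1,1]$ be measurable with finitely many values. Then, for every finite $F\subset G$,
\[
H_F(\psi)\,\sigma_F^2\ \ge\ \frac{\big(\int\phi\,\psi\,d\mu\big)^4}{32\,\|\phi\|_2^2}\ |F|^2 .
\]
\end{theorem}

No regularity is asked of $\psi$, which is why the theorem reaches all measurable factors. Taking $\psi=\operatorname{sign}\phi$ shows that \eqref{dev} forces the entropy of the system to be at least $\|\phi\|_1^4/(32D\|\phi\|_2^2)$. In the other direction, if $H_n(\psi)=O(\log n)$ for one non-constant $\psi$, then some observable with all $L_j\le 1$ has variance at least $cn^2/\log n$.

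\begin{corollary}\label{cor:smooth}
Let $f$ be a $C^1$ diffeomorphism of a compact manifold, and let $\mu$ be an invariant measure which satisfies \eqref{dev} and is not a point mass. Then $(f,\mu)$ is a K-automorphism with a positive and a negative Lyapunov exponent. If the manifold is a surface, $f$ is $C^2$, and $\mu$ is absolutely continuous or Sinai--Ruelle--Bowen, then $(f,\mu)$ is Bernoulli.
\end{corollary}

The next result gives the Bernoulli property without any hyperbolicity.

\begin{theorem}\label{thm:B}
Consider a single map and a finite partition $\xi$. If
\[
\liminf_{n\to\infty}\ \frac{\sigma_n\,(1+I_n(\xi))}{n}=0,
\]
then $\xi$ is Bernoulli. In particular, under \eqref{dev}, every finite partition with $\liminf_n I_n(\xi)/\sqrt n=0$ is Bernoulli.
\end{theorem}

\begin{corollary}\label{cor:nomodel}
There is a K-automorphism which is not isomorphic to any system satisfying \eqref{dev}.
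\end{corollary}

Finally, Theorem \ref{thm:K} is optimal in two respects.

\begin{theorem}\label{thm:sharp}
Let $\omega(n)\ge1$ be non-decreasing with $\omega(n)\to\infty$. There is a homeomorphism of a compact metric space, with a non-atomic ergodic invariant measure, which has zero entropy and is not mixing, and such that
\begin{equation}\label{omega}
\var(K)\le\omega(n)\sum_{j=0}^{n-1}L_j^2
\end{equation}
for every $n$ and every separately Lipschitz function $K$ of $n$ consecutive iterates.
\end{theorem}

\begin{theorem}\label{thm:group}
The group $\bigoplus_{\N}\Z/2\Z$ has an action on a compact metric space which satisfies \eqref{dev} and is not a factor of a Bernoulli shift.
\end{theorem}

\section{Preparatory results}\label{sec:prep}

\subsection{Linear forms chosen with little entropy}

The following proposition is the core of the paper. We denote by $|\cdot|$ the Euclidean norm and by $H(A)$ the entropy of a random variable $A$.

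\begin{proposition}\label{prop:main}
Let $X$ be a bounded centered random vector in $\R^n$. Assume that $\var\Phi(X)\le\sigma^2$ for every convex function $\Phi:\R^n\to\R$ which is $1$-Lipschitz in each variable. Let $A$ be a random vector, defined on the same probability space, which takes finitely many values in $[-1,1]^n$. Then
\[
\big(\E\langle A,X\rangle\big)^4\le 32\,n\,\sigma^2\;\E|X|^2\;H(A).
\]
\end{proposition}

\begin{proof}
Replacing $A$ by $-A$ if necessary, assume $\E\langle A,X\rangle\ge0$. Let $p$ be the law of $A$. Fix $\beta,s>0$ and define
\[
\Phi(y)=\frac1\beta\log\sum_a p(a)\,e^{\beta\langle a,y\rangle}.
\]
This function is smooth and convex. Its gradient is an average of values of $A$, so it lies in $[-1,1]^n$. Let $Z$ be a standard Gaussian vector in $\R^n$, independent of $(X,A)$, and set
\[
b(x)=\E\,\nabla\Phi(x+sZ).
\]
We estimate $\E\langle X,b(X)\rangle$ from both sides.

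\medskip

{\bf Upper bound}. Gaussian integration by parts gives $\E[Z_j\Phi(x+sZ)]=s\,b_j(x)$. The variables $Z_j$ are orthonormal, so Bessel's inequality yields, for all $x,x'\in\R^n$,
\[
s^2\,|b(x)-b(x')|^2\le\E\big(\Phi(x+sZ)-\Phi(x'+sZ)\big)^2 .
\]
Integrate this with $x,x'$ independent and distributed as $X$, and divide by two. For each fixed $z$, the function $x\mapsto\Phi(x+sz)$ is convex and $1$-Lipschitz in each variable, so the hypothesis applies to it. We get
\[
s^2\,\E\,|b(X)-\E b(X)|^2\le\sigma^2 .
\]
Since $X$ is centered, the Cauchy--Schwarz inequality gives
\begin{equation}\label{upper}
\E\langle X,b(X)\rangle=\E\langle X,b(X)-\E b(X)\rangle\le\frac{\sigma\,(\E|X|^2)^{1/2}}{s}\,.
\end{equation}

\medskip

{\bf Lower bound}. By convexity,
\[
\langle X,\nabla\Phi(X+sZ)\rangle\ge\Phi(X+sZ)-\Phi(sZ).
\]
Keeping only the term $a=A$ in the sum defining $\Phi$, and using $\E\langle A,Z\rangle=0$, we have
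\[
\E\,\Phi(X+sZ)\ge\E\langle A,X\rangle-\frac{H(A)}{\beta}\,.
\]
By Jensen's inequality,
\[
\E\,\Phi(sZ)\le\frac1\beta\log\sum_ap(a)\,e^{\beta^2s^2|a|^2/2}\le\frac{\beta s^2n}{2}\,.
\]
Therefore
\begin{equation}\label{lower}
\E\langle X,b(X)\rangle\ge\E\langle A,X\rangle-\frac{H(A)}\beta-\frac{\beta s^2n}2\,.
\end{equation}

\medskip

Combining \eqref{upper} and \eqref{lower} and taking the infimum over $\beta$, we find
\[
\E\langle A,X\rangle\le s\sqrt{2nH(A)}+\frac{\sigma\,(\E|X|^2)^{1/2}}{s}\,.
\]
The infimum of the right-hand side over $s$ is $2\big(2nH(A)\,\sigma^2\,\E|X|^2\big)^{1/4}$.
\end{proof}

\subsection{Maxima of Lipschitz observables}

For non-linear observables we have a weaker and more elementary bound.

\begin{lemma}\label{lem:max}
Let $K_1,\ldots,K_N$ be functions of $n$ consecutive iterates, all of whose Lipschitz constants are at most $\Lambda$. Then
\[
\E\big(\max_iK_i\big)\le\max_i\E(K_i)+\Lambda\sigma_n\lceil\log_2N\rceil .
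\]
\end{lemma}

\begin{proof}
If $U,U'$ are centered with variances at most $\Lambda^2\sigma_n^2$, then
\[
\E\max(U,U')=\tfrac12\,\E|U-U'|\le\Lambda\sigma_n .
\]
This proves the case $N=2$. The maximum of two of the $K_i$ again has Lipschitz constants at most $\Lambda$. Grouping the functions in pairs $\lceil\log_2N\rceil$ times gives the result.
\end{proof}

\section{Proof of the Kolmogorov and Bernoulli properties}\label{sec:proof}

We will use the density of Lipschitz functions in $L^1(\mu)$ and $L^2(\mu)$.

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:EV}}. Apply Proposition \ref{prop:main} with $n=|F|$ and
\[
X=(\phi\circ f^g)_{g\in F},\qquad A=(\psi\circ f^g)_{g\in F}.
\]
If $\Phi$ is $1$-Lipschitz in each variable, then so is $(x_g)\mapsto\Phi((\phi(x_g)))$. Hence we may take $\sigma=\sigma_F$. By invariance of $\mu$, we have $\E\langle A,X\rangle=n\int\phi\psi\,d\mu$ and $\E|X|^2=n\|\phi\|_2^2$. Since $H(A)=H_F(\psi)$, the theorem follows. \qed

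\bigskip

\noindent{\bf Proof of Theorem \ref{thm:K}}. Let $\xi$ be a non-trivial finite partition, and let $B$ be one of its atoms with $0<\mu(B)<1$. The function $\one_B-\mu(B)$ is not orthogonal to all Lipschitz functions. Hence there is a centered $1$-Lipschitz function $\phi$ with $\int_B\phi\,d\mu\ne0$.

Theorem \ref{thm:EV} with $\psi=\one_B$ provides $c>0$ such that, for every finite $F$,
\[
\frac{H_F(\xi)}{|F|}\ \ge\ \frac{H_F(\one_B)}{|F|}\ \ge\ c\,\frac{|F|}{\sigma_F^2}\,.
\]
Under \eqref{dev} this gives $h(\xi)\ge c/D$. For a single map it gives $h(\xi)\ge c\,\limsup_n n/\sigma_n^2$. \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{cor:smooth}}. By Theorem \ref{thm:K} the system is a K-automorphism, and its entropy is positive because $\mu$ is not a point mass. Ruelle's inequality \cite{Rue}, applied to $f$ and to $f^{-1}$, gives a positive and a negative exponent. On a surface, $\mu$ is thus hyperbolic. A mixing hyperbolic measure of a $C^2$ diffeomorphism which is absolutely continuous or Sinai--Ruelle--Bowen is Bernoulli \cite{Pes,Led}. \qed

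\bigskip

\noindent{\bf Proof of Theorem \ref{thm:B}}. Fix $\delta\in(0,1)$. We keep the notation of Sect.~\ref{sec:setup}.

\medskip

{\bf Approximation of the partition}. Represent the $q$ values of $\xi$ by the vectors $e_1/2,\ldots,e_q/2$ of $\R^q$, so that the Hamming distance becomes the $\ell^1$ distance. Choose a Lipschitz map $\Psi:M\to(\R^q,\|\cdot\|_1)$ with $\int\|\Psi-\xi\|_1\,d\mu\le\delta$, and let $\Lambda$ be its Lipschitz constant.

Let $K_1,\ldots,K_N$ be functions on words of length $n$, $1$-Lipschitz for the unnormalized Hamming distance, with $\E K_i(Y)=0$. Extend them to $1$-Lipschitz functions on $((\R^q)^n,\|\cdot\|_1)$. Each $K_i(Y)$ differs from $K_i(\Psi,\Psi\circ f,\ldots,\Psi\circ f^{n-1})$ by at most $\sum_{j<n}\|\Psi-\xi\|_1\circ f^j$. This error does not depend on $i$ and has mean at most $\delta n$. Lemma \ref{lem:max} therefore gives
\begin{equation}\label{robust}
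\E\max_iK_i(Y)\le2\delta n+\Lambda\sigma_n\lceil\log_2N\rceil .
\end{equation}

\medskip

{\bf Sampling the past}. We reduce to \eqref{robust} by a standard covering argument from information theory (see \cite{HV}). Fix $k$ and let $\theta=(Y_{-k},\ldots,Y_{-1})$. By Kantorovich duality, for each value $t$ of $\theta$ there is a $1$-Lipschitz function $K_t$ on words such that
\[
\E K_t(Y)=0,\qquad |K_t|\le n,\qquad\text{and}\qquad\E K_\theta(Y)=n\Delta_{n,k}.
\]

Let $r(t,y)$ be the density of the law of $(\theta,Y)$ with respect to the product of its marginals. We have $\E\log r(\theta,Y)\le I_n(\xi)$. Since $r\log(1/r)\le1$, it follows that $\E\log^+r(\theta,Y)\le I_n(\xi)+1$. Set
\[
\ell=\frac{I_n(\xi)+1}{\delta},\qquad r'=r\,\one_{\{r\le e^\ell\}},\qquad N=\lceil e^\ell/\delta^2\rceil .
\]
By Markov's inequality, $r(\theta,Y)>e^\ell$ with probability at most $\delta$.

Let $\theta_1,\ldots,\theta_N$ be independent copies of $\theta$, independent of $Y$, and define
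\[
W=\frac1N\sum_ir'(\theta_i,Y),\qquad m=\max\big(0,K_{\theta_1}(Y),\ldots,K_{\theta_N}(Y)\big).
\]
Given $Y$, the variable $W$ has mean at most $1$ and variance at most $e^\ell/N\le\delta^2$. Thus $\E(W-1)^+\le\delta$. As $0\le m\le n$, we obtain
\begin{align*}
n\Delta_{n,k}-\delta n&\le\E\big[K_\theta^+(Y)\,\one_{\{r(\theta,Y)\le e^\ell\}}\big]
=\E\Big[\frac1N\sum_ir'(\theta_i,Y)\,K_{\theta_i}^+(Y)\Big]\\
&\le\E(Wm)\le\E(m)+\delta n .
\end{align*}
We bound $\E(m)$ by \eqref{robust}, conditionally on the $\theta_i$ and with $N+1$ functions. This gives
\[
\Delta_{n,k}\le4\delta+C\,\frac{\sigma_n(1+I_n(\xi))}{n}\,,
\]
where $C$ depends only on $\delta$ and $\Lambda$. By hypothesis, the last term is smaller than $\delta$ for some $n$, independently of $k$. Hence $\inf_n\sup_k\Delta_{n,k}=0$. \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{cor:nomodel}}. Let $S$ be the time-one map of the Cartesian square of the horocycle flow of a compact hyperbolic surface. It is weakly mixing, and it is not loosely Bernoulli by a theorem of Ratner \cite{Rat}. Following Feldman \cite{Fel}, consider
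\[
T(w,y)=(\operatorname{shift}w,\,S^{w_0}y)
\]
over the uniform Bernoulli shift on $\{0,1\}^\Z$. This is a K-automorphism which is not Bernoulli.

Let $\eta$ be a finite partition of the fiber with piecewise smooth boundaries. We have $\|DS^n\|=O(n^2)$. Hence, outside a set of measure $O(1/n)$, the $\eta$-name of length $n$ of $y$ under $S$ is determined by the position of $y$ in a grid of mesh $n^{-5}$. The entropy of this name is therefore $O(\log n)$.

For the partition $\xi(w,y)=(w_0,\eta(y))$ we deduce that $H_n(\xi)\le n\log2+O(\log n)$, whereas $h(\xi)\ge\log2$. Thus $I_n(\xi)=O(\log n)$. If $T$ were isomorphic to a system satisfying \eqref{dev}, all these partitions would be Bernoulli by Theorem \ref{thm:B}. As $\eta$ is refined, their factors increase to the whole system. Then $T$ would be Bernoulli \cite{Orn}, a contradiction. \qed

\section{Proof of optimality}\label{sec:ex}

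\subsection{Proof of Theorem \ref{thm:sharp}}

We use a Gaussian process whose spectral measure is singular but very close to being bounded. Decreasing $\omega$, we may assume $\omega(n)\le\sqrt n$.

\bigskip

{\bf The spectral measure}. Choose integers $n_k\geq1$ with $n_{k+1}>n_k+k$ and $\omega(2^{n_k})\ge2^{k(k+1)/2}$. Let $J=\bigcup_{k\ge1}\{n_k+1,\ldots,n_k+k\}$. Let $\rho$ be the law of $\sum_{i\ge1,\,i\notin J}\epsilon_i2^{-i}$, where the $\epsilon_i$ are independent fair bits. For $m\ge1$, every dyadic interval of length $2^{-m}$ has $\rho$-measure at most
\[
2^{-m}\,2^{|J\cap[1,m]|}\le2^{-m}\omega(2^{m-1}).
\]

Let $(Y_j)_{j\in\Z}$ be the centered stationary Gaussian process with covariance $c(j)=\int\cos(2\pi jt)\,d\rho(t)$. Take $v\in\R^n$ with $2^{m-1}<n\le2^m$, and put $P(t)=\sum_{j<n}v_je^{2\pi ijt}$. On a dyadic interval $I$ of length $2^{-m}$ we have, as in the large sieve,
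\[
\sup_I|P|^2\le2^m\int_I|P|^2+2\int_I|PP'| .
\]
Summing over $I$ and using Parseval's identity,
\[
\var\Big(\sum_{j<n}v_jY_j\Big)=\int|P|^2d\rho\le2^{-m}\omega(n)\,(2^m+4\pi n)\,|v|^2\le14\,\omega(n)\,|v|^2 .
\]
The resulting bound is trivial for $n=1$. Thus the covariance matrix of any $n$ consecutive variables has norm at most $14\,\omega(n)$.

\bigskip

{\bf The variance bound}. Let $f$ be the shift on $M=[-1,1]^\Z$, with distance
\[
d(x,y)=\frac1{12}\sum_i2^{-|i|}|x_i-y_i| ,
\]
and let $\mu$ be the law of $(\tanh Y_j)_{j\in\Z}$. Write $Y_j=\sum_ly_{jl}\gamma_l$, where the $\gamma_l$ are independent standard Gaussian variables and $y_j=(y_{jl})_l\in\ell^2$. If $\gamma$ is replaced by $\gamma+u$ with $u\in\ell^2$, the value of $K$ along the orbit changes by at most
\[
\frac1{12}\sum_i2^{-|i|}\sum_{j<n}L_j\,|\langle y_{i+j},u\rangle|
\le\frac14\Big(14\,\omega(n)\sum_{j<n}L_j^2\Big)^{1/2}|u| .
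\]
Apply the Gaussian Poincar\'e inequality \cite{BLM} with the series truncated to finitely many $\gamma_l$, and pass to the limit. This gives \eqref{omega}. Applied to Birkhoff averages, \eqref{omega} shows that $\mu$ is ergodic. It is non-atomic because $\tanh Y_0$ has a density.

\bigskip

{\bf Zero entropy}. Let $q_k=2^{n_k}$. For $\rho$-almost every $t$, the fractional part of $q_kt$ is at most $2^{-k}$. Hence $c(q_k)\to1$, and $d(f^{q_k}x,x)\to0$ in measure. It follows that $\mu(B\,\triangle\,f^{-q_k}B)\to0$ for every Borel set $B$. The system is therefore not mixing, and $h(\xi)\le H(\xi\mid\xi\circ f^{q_k})\to0$ for every finite partition $\xi$. \qed

\subsection{Proof of Theorem \ref{thm:group}}

The idea is to store the same information in many places, each time only modulo a product code. Such quotients have a large diameter but carry no Lipschitz function of large variance. Quotients of the cube by codes are used for a related purpose by Khot and Naor \cite{KN}.

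\bigskip

{\bf The system}. For $k\ge1$, let $a_k$ be the power of two in $[64k^4,128k^4)$. Then
\[
\sum_ka_k^{-1/2}\le\tfrac14,\qquad D:=\sum_k2^{-k/2}a_k<\infty .
\]
Let $A_k$ be an elementary abelian $2$-group of order $a_k$. Let $S_k$ have order $2$ for even $k$ and be trivial for odd $k$. Put
\[
P_m=\bigoplus_{k\le m}A_k,\qquad Q_m=\bigoplus_{k\le m}S_k,\qquad G_m=P_m\oplus Q_m,\qquad \Gamma_k=Q_{k-1}\oplus A_k .
\]
The group $G=\bigcup_mG_m$ is isomorphic to $\bigoplus_\N\Z/2\Z$.

Let $M$ be the closed subgroup of $\F^G$ generated by all functions which are invariant under some $\Gamma_k$. The group $G$ acts on $M$ by translation and preserves its Haar measure $\mu$. We use the distance $\sum_gw_g\one_{\{x_g\ne y_g\}}$, with positive weights $w_g$ of sum $1$.

Fix $m$. For $k\le m$, let $U_k$ be the space of $\Gamma_k$-invariant functions on $G_m$. Let $T_m$ be the space of $Q_m$-invariant functions on $G_m$, and set $W_m=U_1+\cdots+U_m$. Since $\Gamma_k\cap G_m=Q_m$ for $k>m$, the restriction of $M$ to $G_m$ is $W_m+T_m$. Hence, under $\mu$, the restriction of $x$ to $G_m$ is distributed as
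\[
u_1+\cdots+u_m+u_{m+1},
\]
where the $u_k$ are independent, $u_k$ is uniform in $U_k$ for $k\le m$, and $u_{m+1}$ is uniform in $T_m$.

\bigskip

{\bf Devroye inequality}. Let $\Phi$ be a function on $\F^{G_m}$ whose oscillation in the coordinate $g$ is at most $\lambda_g$. We claim that
\begin{equation}\label{claim}
\var\Phi(x)\le D\sum_g\lambda_g^2 .
\end{equation}
Reveal $u_{m+1},u_m,\ldots,u_1$ in this order. The martingale increment due to $u_k$ has as its conditional variance the variance of $\chi(u_k)$, where
\[
\chi(u)=\E\,\Phi(u_1+\cdots+u_{k-1}+u+y)
\]
and $y=u_{k+1}+\cdots+u_{m+1}$ is fixed. Let $\Gamma=\Gamma_k$ if $k\le m$, and $\Gamma=Q_m$ if $k=m+1$. In both cases $|\Gamma|\le2^{(k-1)/2}a_k$, and $u_k$ is uniform in $\F^{G_m/\Gamma}$. Expand
\[
\chi(u)=\sum_{B\subset G_m/\Gamma}\widehat\chi(B)\,(-1)^{\sum_{c\in B}u_c}.
\]

Let $j<k$. The indicator of an $A_j$-orbit in $G_m/\Gamma$ is $\Gamma_j$-invariant as a function on $G_m$, because $Q_{j-1}\subset\Gamma$. Adding it to $u_j$ does not change the law of $u_j$, so adding it to $u$ does not change $\chi(u)$. Therefore $\widehat\chi(B)=0$ unless $B$ meets every $A_j$-orbit in an even number of points, for every $j<k$.

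The group $P_{k-1}=A_1\times\cdots\times A_{k-1}$ acts freely on $G_m/\Gamma$. A non-empty subset of this product which meets every coordinate line in an even number of points has at least $2^{k-1}$ elements. Indeed, at least two of its slices in the last coordinate are non-empty, and one concludes by induction. Consequently
\begin{align*}
\var\chi(u_k)&\le2^{-(k-1)}\sum_B|B|\,\widehat\chi(B)^2
\le2^{-(k+1)}\sum_{c\in G_m/\Gamma}\Big(\sum_{g\in c}\lambda_g\Big)^2\\
&\le2^{-(k+1)}\,|\Gamma|\sum_g\lambda_g^2\le2^{-k/2}a_k\sum_g\lambda_g^2 .
\end{align*}
Summing over $k$ proves \eqref{claim}.

Now let $K$ be separately Lipschitz on $M^F$, and extend it to $(\F^G)^F$ with the same constants. The oscillations of $x\mapsto K((f^gx)_{g\in F})$ are bounded by the convolution $L*w$, whose $\ell^2$ norm is at most that of $L$. This function is a uniform limit of functions of $x|_{G_m}$ with no larger oscillations. Hence \eqref{claim} gives \eqref{dev}.

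\bigskip

{\bf The cosets of $W_m$ are far apart}. We use the following consequence of the bounded differences inequality \cite{BLM}. If $\Phi_1,\ldots,\Phi_R$ are functions of $N$ independent variables, with oscillation at most $\lambda$ in each variable, then
\begin{equation}\label{mcd}
\E\min_i\Phi_i\ge\min_i\E\Phi_i-\lambda\sqrt{\tfrac12N\log R}\,.
\end{equation}

Identify $T_m$ with $\F^{P_m}$. For $\theta\in T_m$, let $\tau_m(\theta)$ be the Hamming distance from $\theta$ to $W_m$, divided by $|G_m|$. Changing one bit of $\theta$ changes $\tau_m(\theta)$ by at most $1/|P_m|$.

Write $\theta=(\theta_a)_{a\in A_m}$ with $\theta_a\in T_{m-1}$. An element of $W_m$ is the sum of two terms. The first is an arbitrary element of $W_{m-1}$ on each coset of $G_{m-1}$. The second is a function equal to some $v_s\in T_{m-1}$ on the coset indexed by $(a,s)\in A_m\times S_m$. The minimizations over the different $v_s$ are identical, so
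\[
\tau_m(\theta)=\min_{v\in T_{m-1}}\ \frac1{a_m}\sum_{a\in A_m}\tau_{m-1}(\theta_a+v).
\]
Let $\theta$ be uniform, and apply \eqref{mcd} with $N=|P_m|$, $\lambda=1/|P_m|$ and $R=2^{|P_{m-1}|}$. We get
\[
\E\tau_m\ge\E\tau_{m-1}-a_m^{-1/2}.
\]
Since $W_0=\{0\}$ and $\E\tau_0=1/2$, we have $\E\tau_m\ge1/4$ for all $m$. Thus, for every coset $C$ of $W_m$ in $W_m+T_m$, the mean Hamming distance from $x|_{G_m}$ to $C$ is at least $|G_m|/4$. There are at most $2^{|P_m|}$ such cosets.

\bigskip

{\bf Conclusion}. Suppose that $x$ is an equivariant function of an i.i.d.\ family $(\zeta_g)_{g\in G}$. Then there are an integer $r$ and an equivariant field $x'$ such that $x'_g$ depends only on $\zeta|_{g+G_r}$, and $x'_g\ne x_g$ with probability at most $1/16$.

For $m\ge r$, the word $x'|_{G_m}$ is a function of $\zeta|_{G_m}$, and each $\zeta_g$ influences at most $|G_r|$ of its letters. Its mean distance to each coset $C$ is at least $(\frac14-\frac1{16})|G_m|$. By \eqref{mcd}, its mean distance to the union $W_m+T_m$ of these cosets is at least
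\[
\frac3{16}\,|G_m|-|G_r|\sqrt{|G_m|\,|P_m|}
=|G_m|\Big(\frac3{16}-\frac{|G_r|}{\sqrt{|Q_m|}}\Big).
\]
On the other hand $x|_{G_m}\in W_m+T_m$, so this mean distance is at most $|G_m|/16$. Since $|Q_m|\to\infty$, this is a contradiction for large $m$. Theorem \ref{thm:group} is proved. \qed

\end{document}
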